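# FLAVOR EVOLUTION OF NEUTRINOS TRAPPED IN A ROTATING NEUTRON STAR: RESONANCES AND LONG TIME BOUNDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mixed Dirac neutrinos on the discrete levels that exist in rotating matter, for any number of flavors and without expanding in the masses or the angular velocity. The transition probability is derived, with an explicit error bound, for arbitrary angular momentum. The resonance found earlier for large angular momentum lies at the light cylinder, outside the star. A different resonance, involving the right-handed components, is reached on equatorial orbits only if the matter velocity is about one third of the speed of light. Away from the resonances we prove that flavor is preserved for exponentially long times. An asymptotic version of this bound holds in a finite relativistic star with arbitrary smooth density and rotation profiles.

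---

The core of a neutron star attracts neutrinos with a potential of several electron-Volts and can confine particles of comparable energy [1,2]. If the matter rotates, their transverse motion is quantized like that of a charge in a magnetic field [3]. Flavor oscillations on these levels were studied by Dvornikov [4,5]. For large angular momentum he reduced the problem to two levels and found a resonance near 16 eV [4]. The corotating frame was used in Ref. [6], and recently by Breev and Dvornikov [7], who keep the masses exactly for slow rotation. These works replace the Dirac equation by an effective Schrödinger equation for the particle branch of the mass eigenstates. To our knowledge, the error of this step has not been bounded.

In this note we keep all levels and both chiralities. We obtain the transition probability for arbitrary angular momentum, Eq. (9), which corrects the main formula of Ref. [4]. We then bound the loss of flavor at very long times, first in uniform matter, Eq. (22), and then in a general rotating star, Eq. (26).

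We start from the Lagrangian of Ref. [4] with an arbitrary Dirac mass matrix $M$,

$$
{\cal L}=\sum_\lambda\bar\nu_\lambda({\rm i}\gamma^\mu\partial_\mu-f^\mu_\lambda\gamma^{\rm L}_\mu)\nu_\lambda-(\bar\nu_{\rm L}M\nu_{\rm R}+{\rm h.c.}),\qquad f^\mu_\lambda=-V_\lambda(1,{\bf v}),
\tag{1}
$$

where ${\bf v}=\Omega\,{\bf e}_z\times{\bf r}$. The index $\alpha$ will denote all flavors other than $e$. The potentials are

$$
V_e=V=\frac{G_{\rm F}}{\sqrt2}(n_n-2n_e),\qquad V_\alpha=V+W,\qquad W=\sqrt2G_{\rm F}n_e ,
\tag{2}
$$

and we assume $0<W\le V$. In the basis $(\nu_{e\rm L},\nu_{\alpha\rm L},\nu_{\rm R})$ the Hamiltonian is $H={\cal H}(-{\rm i}\nabla,{\bf v})$, with

$$
{\cal H}({\bf p},{\bf v})=\begin{pmatrix}h_e&0&M_e\\0&h_\alpha&M_\alpha\\M_e^\dagger&M_\alpha^\dagger&h_{\rm R}\end{pmatrix},\qquad
\begin{aligned}h_e&=-V-\boldsymbol\sigma\cdot({\bf p}+V{\bf v}),\\ h_\alpha&=h_e-W(1+\boldsymbol\sigma\cdot{\bf v}),\\ h_{\rm R}&=\boldsymbol\sigma\cdot{\bf p}.\end{aligned}
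\tag{3}
$$

Here $M_e$ and $M_\alpha$ are the corresponding rows of $M$. The largest mass is $m=\|M\|$, and $m_\beta=\|M_e\|$ is the effective mass of $\beta$ decay. We write $P_\lambda(t)$ for the probability of finding a left-handed neutrino of flavor $\lambda$. The projector on all components except $\nu_{e\rm L}$ is $\Pi$, so that $1-P_e=\|\Pi\psi\|^2$.

It is convenient to use the ladder operators of the massless problem (compare Ref. [8]). Put $\omega=2\sqrt{V\Omega}$, $\boldsymbol\pi={\bf p}+V{\bf v}$ and $\tilde{\boldsymbol\pi}={\bf p}-V{\bf v}$. Then $a=(\pi_x-{\rm i}\pi_y)/\omega$ and $b=(\tilde\pi_x+{\rm i}\tilde\pi_y)/\omega$ are two independent annihilation operators, and $L_z=a^\dagger a-b^\dagger b$.

We fix the conserved quantities $p_z$ and $J_z=l-1/2$. Passing to the corotating frame then changes only an overall phase. A basis is formed by the states $|j\!\uparrow\rangle$ and $|j\!\downarrow\rangle$, with occupation numbers $(j-1,j-l)$ and $(j,j-l)$ respectively. We regard $j$ as a site of a chain. In this basis

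$$
\begin{aligned}
A&\equiv\boldsymbol\sigma\cdot\boldsymbol\pi_\perp=\omega\sum_j\sqrt j\;|j\!\uparrow\rangle\langle j\!\downarrow|+{\rm h.c.},\\
B&\equiv\boldsymbol\sigma\cdot\tilde{\boldsymbol\pi}_\perp=\omega\sum_j\sqrt{j-l+1}\;|j+1\!\uparrow\rangle\langle j\!\downarrow|+{\rm h.c.},
\end{aligned}
\tag{4}
$$

and the blocks of Eq. (3) take the exact form

$$
h_e=-V-A-p_z\sigma_z,\qquad h_\alpha=h_e-W-\frac{W}{2V}(A-B),\qquad h_{\rm R}=p_z\sigma_z+\frac{A+B}{2}.
\tag{5}
$$

Only $B$ connects different sites, and it does not act on $\nu_{e\rm L}$. On the site $j$ the eigenvalues of $h_e$ are $-V\pm k_j$, where $k_j=\sqrt{\omega^2j+p_z^2}$.

The initial state $\psi_0$ is a pure $\nu_{e\rm L}$ on a level $n\ge1$, with radial number $s=n-l\geq0$, momentum $k=k_n$ and energy $E=-V+k$. Put $q=\omega\sqrt n$ and $\kappa=\omega\sqrt{s+1/2}$. In the transverse plane the classical orbit is a circle of radius $q/2V\Omega$, centered at the distance $\kappa/2V\Omega$ from the axis.

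Let us first find the transition probability. We extend the chain to all integers $j$, setting the square roots of negative numbers in Eq. (4) to zero. The added states do not couple to the physical ones. Let $\bar H$ be obtained from $H$ by replacing every coefficient of $A$ by $q$ and every coefficient of $B$ by $\kappa$. The transform $\psi(\varphi)=\sum_j e^{-{\rm i}(j-n)\varphi}\psi_j$ turns $\bar H$ into the matrix ${\cal H}_\varphi={\cal H}({\bf p},{\bf v})$ with

$$
{\bf p}=\tfrac12(q+\kappa\cos\varphi,\ \kappa\sin\varphi,\ 2p_z),\qquad V{\bf v}=\tfrac12(q-\kappa\cos\varphi,\ -\kappa\sin\varphi,\ 0).
\tag{6}
$$

This is the Hamiltonian in uniformly moving matter at the point $\varphi$ of the orbit. The initial state becomes a constant $\nu_{e\rm L}$ spinor $u$ of negative helicity. Hence $\bar H$ gives the probabilities

$$
\bar P_\lambda(t)=\int_0^{2\pi}\frac{{\rm d}\varphi}{2\pi}\,\big\|\big(e^{-{\rm i}{\cal H}_\varphi t}u\big)_{\lambda\rm L}\big\|^2 .
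\tag{7}
$$

To estimate the error, put $\chi(\tau)=e^{-{\rm i}\bar H\tau}\psi_0$ and $f=\max_{0\le\tau\le t}\|\Pi\chi(\tau)\|\le1$. The operator $X=j-n$ acts as ${\rm i}\partial_\varphi$. The matrix $\partial_\varphi{\cal H}_\varphi$ vanishes on $\nu_{e\rm L}$ and has norm at most $\kappa/2$. Differentiating the evolution equation with respect to $\varphi$ therefore gives

$$
\|X\chi(\tau)\|\le\kappa f\tau/2 .
\tag{8}
$$

For any real $x$ and $y>0$ one has $|\sqrt{\max(x,0)}-\sqrt y|\le|x-y|/\sqrt y$. Each basis state belongs to exactly one bond of $A$ and one bond of $B$. Consequently

$$
\|(A-\bar A)\chi\|\le\frac{\omega^2}{q}\|X\chi\|,\qquad \|(B-\bar B)\Pi\chi\|\le\frac{\omega^2}{\kappa}\Big(\|X\chi\|+\frac f2\Big).
$$

In Eq. (5) the coefficients of $A$ and $B$ do not exceed $3/2$ and $1/2$ in modulus. Inserting these estimates in the Duhamel inequality $\|\psi(t)-\chi(t)\|\le\int_0^t\|(H-\bar H)\chi(\tau)\|{\rm d}\tau$, we arrive at the following statement.

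**Result 1.** *For all $n\ge1$, $s\ge0$, $p_z$, $\Omega>0$ and $M$, and for every flavor $\lambda$,*

$$
\Big|\sqrt{P_\lambda(t)}-\sqrt{\bar P_\lambda(t)}\Big|\le f\left[\frac{\omega^2t}{4\kappa}+\Big(1+\frac{3\kappa}{q}\Big)\frac{\omega^2t^2}{8}\right].
\tag{9}
$$

The error is proportional to the amplitude $f$ of the transitions themselves, so the formula is useful both at and away from a resonance.

For numerical estimates we take $n_n=10^{38}\,{\rm cm}^{-3}$, $n_e/n_n=3\times10^{-3}$ and $\Omega=10^3\,{\rm s}^{-1}$, as in Ref. [4]. Then $V\approx6.3$ eV, $W\approx0.038$ eV and $\omega\approx4.1\times10^{-6}$ eV. The time $1/\omega$ contains about 1500 oscillation periods $2\pi/W$.

For nearly centered orbits, $l\gg s$, one can simply drop $B$, which amounts to setting $\kappa=0$ in Eq. (6). Then $\chi$ stays on the site $n$ and $\|(H-\bar H)\chi\|\le\omega\sqrt{s+1}\,f/2$. With $\bar P_\lambda$ and $f$ computed at $\kappa=0$, we get

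$$
\Big|\sqrt{P_\lambda(t)}-\sqrt{\bar P_\lambda(t)}\Big|\le\tfrac12 f\sqrt{s+1}\;\omega t .
\tag{10}
$$

Let us discuss the case of Ref. [4], namely $\kappa=0$, $p_z=0$ and two flavors. The matter velocity on the orbit is $v=k/2V$. The matrix $\sigma_x$ commutes with ${\cal H}$ and equals $-1$ on $u$. After subtracting $E$ we obtain

$$
{\rm i}\frac{\rm d}{{\rm d}t}\begin{pmatrix}\nu_{\rm L}\\ \nu_{\rm R}\end{pmatrix}=\begin{pmatrix}-\hat w&M\\M^\dagger&D\end{pmatrix}\begin{pmatrix}\nu_{\rm L}\\ \nu_{\rm R}\end{pmatrix},\qquad
\begin{aligned}\hat w&={\rm diag}(0,w),\\ w&=W(1-v),\\ D&=V(1-3v).\end{aligned}
\tag{11}
$$

The factor $1-v$ is familiar from uniformly moving matter [9]. The left-handed block of the resolvent is $(z-D)[(z+\hat w)(z-D)-MM^\dagger]^{-1}$. Summing its residues gives

$$
\bar P_\mu(t)=\mu^2\left|\sum_{i=1}^4\frac{(z_i-D)\,e^{-{\rm i}z_it}}{G'(z_i)}\right|^2,\qquad \mu=\tfrac12\,\delta m^2\sin2\theta ,
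\tag{12}
$$

where $z_i$ are the roots of

$$
G(z)=\big[z(z-D)-m_\beta^2\big]\big[(z+w)(z-D)-m_\beta^2-\delta m^2\cos2\theta\big]-\mu^2 .
$$

Multiple roots are treated by continuity. Up to the values of $w$ and $D$, this quartic is the dispersion relation of Kiers and Weiss [2] for matter at rest.

If $|D|\gg m,w$, the effective left-handed Hamiltonian is $-\hat w-MM^\dagger/D$. To leading order,

$$
\bar P_\mu\simeq\frac{4\mu^2}{\Xi^2}\sin^2\frac{\Xi t}{2D},\qquad \Xi^2=(Dw+\delta m^2\cos2\theta)^2+4\mu^2 .
\tag{13}
$$

Eqs. (12) and (13) disagree with Ref. [4]. The probability given there has the amplitude $\cos^22\theta$ at $\delta m^2=0$, where flavor is exactly conserved. The reason is that the matter term is missing from the diagonal of its effective Hamiltonian. For $\delta m^2=8.1\times10^{-5}\,{\rm eV}^2$, $\sin^2\theta=0.3$ and an orbit of radius 10 km, that formula gives the amplitude $0.16$, whereas Eq. (13) gives $1.3\times10^{-7}$.

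Both formulas have a peak at $k\approx2V$, which is about 13 eV with our constants. According to Eq. (13), this peak requires

$$
1-v\approx\frac{\delta m^2\cos2\theta}{2VW}\approx7\times10^{-5}.
$$

The orbit then has the radius $1/\Omega\approx300$ km and lies at the light cylinder, so this resonance cannot occur inside a star.

Eq. (11) contains another resonance, near $D=0$, where the right-handed components cannot be eliminated. Take the lighter mass to be zero and put $m_c=m\cos\theta$ and $S^2=m_c^2+w^2$. At $D=-m_c^2/w$ the block $(\nu_{\mu\rm L},\nu_{2\rm R})$ has the zero mode $(m_c,w)/S$, which couples to $\nu_{e\rm L}$ with strength $g=mw\sin\theta/S$. The other mode has energy $-S^2/w$. Its admixture is $O(\theta)$ and the level shift it causes is $O(\theta g)$. Thus, for $gt=O(1)$,

$$
\bar P_\mu=\frac{m_c^2}{m_c^2+w^2}\sin^2gt+O(\theta).
\tag{14}
$$

For the atmospheric parameters $m=0.05$ eV and $\theta=0.15$, the leading term reaches about $0.8$ within 0.1 mm. This happens at $v\approx1/3$, or $k\approx4$ eV.

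For $p_z\ne0$ the same crossing of the level $-V+k$ with the right-handed branch $-|{\bf p}|$ occurs at

$$
k=\tfrac12V(1+3v^2),\qquad |p_z|=\tfrac12V\sqrt{(1-v^2)(1-9v^2)},\qquad v=\frac q{2V}\le\frac13 .
\tag{15}
$$

At $v=0$ it is the crossing in static matter contained in the spectrum of Ref. [2]. On helical orbits it is therefore accessible at any rotation rate, while on equatorial orbits it needs $\Omega R\gtrsim1/3$, where $R$ is the stellar radius.

Eq. (7) also describes off-center equatorial orbits. For $\kappa\sim k$, $W\ll k\ll V$ and $m^2\ll VW$, Eq. (13) applies to leading order at each $\varphi$, with $D\simeq V$ and $w=W[1-(k-\kappa\cos\varphi)/2V]$. Averaging replaces $\sin^2$ by $\frac12[1-J_0(W\kappa t/2V)\cos\bar wt]$, where $\bar w$ is the mean frequency. Rotation thus damps the oscillations, an effect absent from a two-level equation.

We now turn to long times. A trapped neutrino makes many revolutions, and its energy lies among the closely spaced levels of the other flavors and in the continuum of $\nu_{\rm R}$. Small transitions could therefore accumulate, and Eq. (9) does not exclude this. We show that they do not, using an exponential weight of the Combes–Thomas type [10] and a subspace estimate of the Davis–Kahan type [11].

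Choose an energy $\delta>0$, and call the set of physical sites with $|k_j-k|\le3\delta$ the window. Let $j_+$ be its last site, and put

$$
q_+=\omega\sqrt{j_+},\qquad \kappa_+=\omega\sqrt{j_+-l+1},\qquad p_j=\sqrt{p_z^2+\omega^2j/4}.
$$

We introduce the gaps

$$
g_\alpha=W\Big(1-\frac{q_++2\kappa_+}{2V}\Big)-4\delta,\qquad g_{\rm R}=\min_{\rm window}\big||E|-p_j\big|-\kappa_+-\delta ,
\tag{16}
$$

and the small parameters

$$
\varepsilon_{\rm R}=\frac{m_\beta\,g_\alpha}{g_\alpha g_{\rm R}-m^2},\qquad \varepsilon=\frac{m_\beta\sqrt{g_\alpha^2+m^2}}{g_\alpha g_{\rm R}-m^2}.
\tag{17}
$$

The absence of a resonance is expressed by the conditions

$$
g_\alpha>0,\qquad g_\alpha g_{\rm R}>m^2,\qquad \delta\ge2m_\beta\varepsilon_{\rm R}.
\tag{18}
$$

Let $Q$ project on the window, so that $H_Q=QHQ$ is a finite matrix. Let the columns of $T$ be its orthonormal eigenvectors with eigenvalues within $\delta$ of $E$. Then $(H_Q-E)T=T\Lambda$ with $\|\Lambda\|\le\delta$.

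Let $d_j$ be the distance from $j$ to the interval of real $x$ on which $|k_x-k|\le2\delta$, and put $F={\rm diag}(2^{d_j})$. This weight commutes with every term of Eq. (5) except $B$. Since $|d_{j+1}-d_j|\le1$, we have $\|FQBQF^{-1}\|\le2\kappa_+$.

In the window, the on-site part of $h_\alpha-E$ is at most $3\delta-W+Wq_+/2V$. The on-site part of $h_{\rm R}$ has eigenvalues $\pm p_j$. After conjugation by $F$, the singular values of the truncated blocks $h_\alpha-E$ and $h_{\rm R}-E$ are therefore at least $g_\alpha+\delta$ and $g_{\rm R}+\delta$.

Denote the operator norms of the three blocks of $FT$ by $x_e$, $x_\alpha$ and $x_{\rm R}$. The second and third rows of $F(H_Q-E)T=FT\Lambda$ give

$$
g_\alpha x_\alpha\le mx_{\rm R},\qquad g_{\rm R}x_{\rm R}\le m_\beta x_e+mx_\alpha ,
\tag{19}
$$

and hence

$$
x_{\rm R}\le\varepsilon_{\rm R}x_e,\qquad \|F\Pi T\|\le\varepsilon x_e .
\tag{20}
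$$

The same argument with $F=1$ gives $\|\Pi T\|\le\varepsilon$.

On the sites with $d_j>0$, both eigenvalues $\pm k_j-k$ of $h_e-E$ exceed $2\delta$ in modulus. Let $y$ be the norm of the part of $FT_e$ on these sites, so that $x_e\le1+y$. The first row gives

$$
\delta\,y\le m_\beta x_{\rm R}\le m_\beta\varepsilon_{\rm R}(1+y)\le\delta(1+y)/2 .
$$

Thus $y\le1$, and $\|F\Pi T\|\le2\varepsilon$.

If a physical site $j'$ lies outside the window and $|k_x-k|\le2\delta$, then $\omega^2|j'-x|=|k_{j'}^2-k_x^2|\ge\delta^2$. Its neighbor inside the window therefore has $d_j\ge\delta^2/\omega^2-1$. The bonds leaving the window act only on $\Pi T$, with strength at most $\kappa_+/2$. It follows that

$$
\|(H-H_Q)T\|\le\Gamma\equiv\varepsilon\kappa_+\,2^{\,1-\delta^2/\omega^2},
$$

and the Duhamel inequality gives $\|\Pi e^{-{\rm i}Ht}T\|\le\varepsilon+\Gamma t$.

It remains to show that $\psi_0$ is close to the range of $T$. Let $\zeta=\Pi\zeta$ solve $(\Pi H_Q\Pi-E)\zeta=-\Pi H\psi_0$. The estimates (19) with $F=1$ apply to this equation. With $x_e=0$ they show that it is uniquely solvable, and with $x_e=1$ they give $\|\zeta\|\le\varepsilon$ and $\|\zeta_{\rm R}\|\le\varepsilon_{\rm R}$. Since $(H_Q-E)(\psi_0+\zeta)=M_e\zeta_{\rm R}$, the spectral theorem yields

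$$
\|(1-TT^\dagger)\psi_0\|\le\varepsilon+m_\beta\varepsilon_{\rm R}/\delta .
\tag{21}
$$

Splitting $\psi_0$ into $TT^\dagger\psi_0$ and the remainder, we obtain the second statement.

**Result 2.** *If the conditions (18) hold, then for all $t\ge0$*

$$
\sqrt{1-P_e(t)}\le2\varepsilon+\frac{m_\beta\varepsilon_{\rm R}}{\delta}+\varepsilon\kappa_+t\;2^{\,1-\delta^2/\omega^2}.
\tag{22}
$$

An equatorial orbit lies inside the star if $q+\kappa\le2V\Omega R$. Up to terms that vanish with $\delta$ and $\omega$, we then have $g_\alpha\ge W(1-2\Omega R)$ and $g_{\rm R}\ge V(1-3\Omega R)$. For sufficiently small masses, Eq. (22) thus covers all such orbits when $\Omega R<1/3$. Eq. (14) shows that the number $1/3$ cannot be increased.

The constant in Eq. (22) is also asymptotically sharp. For a centered equatorial orbit with $v<1/3$ and $\omega,m\ll\delta\ll W\ll V$, its time-independent part tends to $2m_\beta/D$. By Eqs. (10) and (11), this value is reached at $t=\pi/D$.

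As an example, take three flavors with $m=0.05$ eV and $m_\beta=0.009$ eV, a radius $R=10$ km, and $\delta=0.003$ eV. Every equatorial orbit inside the star has $q+\kappa\le0.42$ eV and $q_++2\kappa_+\le0.86$ eV. Hence $g_\alpha\ge0.023$ eV and $g_{\rm R}\ge5.4$ eV, which gives $\varepsilon_{\rm R}\le1.71\times10^{-3}$ and $\varepsilon\le4.1\times10^{-3}$. Since $\delta^2/\omega^2>5\times10^5$, we find

$$
1-P_e(t)<2\times10^{-4}\qquad\text{for all }t<10^{100000}\ \text{years}.
$$

The unphysical region $\Omega r>1$ of the model plays no role here. Change the potentials at $r>R$ by any $z$-independent Hermitian matrix $Y({\bf r})$ with $\|Y({\bf r})\|\le C(1+\Omega r)$, for instance by removing the matter. The operator $\boldsymbol\sigma\cdot{\bf v}=(A-B)/2V$ has modulus $\Omega r$ and moves a state by at most one site. For every integer $i\ge1$ this gives

$$
\|(\Omega r)^iQ\|\le v_i^{\,i},\qquad v_i=\frac{\omega}{2V}\Big(\sqrt{j_++i}+\sqrt{j_+-l+i}\Big).
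$$

The rate $\Gamma$ then increases by at most $C(1+\Omega R)(v_i/\Omega R)^i$. For an orbit well inside the star, say $v_i\le0.9\,\Omega R$ at $i=10^5$, this is again negligible.

In a real star the density gradient and gravity compete with rotation, and the levels $k_j$ no longer exist. We finally show that the conclusion survives. The argument follows the idea of almost invariant subspaces [12].

Consider a stationary axisymmetric star with the metric

$$
{\rm d}s^2=N^2{\rm d}t^2-\gamma_{ij}({\rm d}x^i-\beta^i{\rm d}t)({\rm d}x^j-\beta^j{\rm d}t),\qquad\beta=\varpi\,\partial_\phi .
$$

We assume that $N\le1$, that $\varpi\ge0$, that $N-|\beta|$ has a positive lower bound, and that $\gamma_{ij}$ is uniformly equivalent to the Euclidean metric. Matter moves in the positive $\phi$ direction with an arbitrary velocity profile. The quantities $V$, $W$ and ${\bf v}$ are measured by observers normal to the time slices, and $V$ and $W$ vanish outside the star.

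All these fields are fixed smooth functions of ${\bf x}/R$ with bounded derivatives, so that $1/R$ plays the role of Planck's constant. The spin connection is $O(1/R)$. The principal symbol of the Dirac Hamiltonian and the classical energy of $\nu_e$ are

$$
{\cal H}_*=N{\cal H}(\hat{\bf p},{\bf v})+\varpi L_z,\qquad {\cal E}=N(k-V)+\varpi L_z,\qquad k=|\hat{\bf p}+V{\bf v}|,
\tag{23}
$$

where $\hat{\bf p}$ is the momentum in an orthonormal frame.

Fix $\delta>0$ and $E<-3\delta$, and let ${\cal U}$ be the region $NV\ge|E|-3\delta$. We replace Eq. (16) by

$$
g_\alpha=\inf_{\cal U}NW(1-|{\bf v}|)-4\delta,\qquad g_{\rm R}=2|E|-\sup_{\cal U}NV(1+|{\bf v}|)-4\delta ,
\tag{24}
$$

and keep Eqs. (17) and (18). The angular momentum $J$ is proportional to $R$ and satisfies $NJ/r_c\ge3\delta$ in ${\cal U}$, where $r_c=\sqrt{\gamma_{\phi\phi}}$.

The initial state is a normalized $\nu_{e\rm L}$ with angular momentum $J$, supported in the region $NV-\varpi J\ge|E|$. We require $\|(H_e-E)\psi_0\|\to0$ as $R\to\infty$, where $H_e$ is the massless $\nu_e$ Hamiltonian. A ring-shaped wave packet of negative helicity, centered at any point of the shell $\Sigma=\{{\cal E}=E,\ L_z=J\}$, has these properties.

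We use three standard facts of semiclassical calculus, which hold for matrix symbols [13].

(i) For smooth compactly supported $\rho$, the operator $\rho(H)$ is pseudodifferential with principal symbol $\rho({\cal H}_*)$. It is $O(R^{-\infty})$ microlocally wherever ${\cal H}_*$ has no eigenvalue in the support of $\rho$.

(ii) The norm of a compactly microlocalized operator is at most the supremum of the norm of its principal symbol, plus $o(1)$.

(iii) A state annihilated by an operator up to $o(1)$ is, up to $o(1)$, concentrated on the characteristic set and polarized along the kernel of the symbol. An exact solution is $O(R^{-\infty})$ microlocally off that set.

Take smooth cutoff functions with values in $[0,1]$:

- $\rho$ equals 1 within $\delta/2$ of $E$ and is supported within $\delta$ of $E$;
- $\vartheta_1$ equals 1 on $[-2,2]$ and is supported in $[-3,3]$;
- $\vartheta_2$ equals 1 near 1 and is supported in $[1/2,3/2]$.

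Put $\Theta=\vartheta_1\big(({\cal E}-E)/\delta\big)\,\vartheta_2(L_z/J)$ and $Z={\rm Op}(\Theta)\rho(H)$, where Op denotes Weyl quantization. On the support of $\Theta$ we have $NV\ge-{\cal E}\ge|E|-3\delta$ and $k\ge L_z/r_c>0$. Hence $\Theta$ is smooth and has compact support lying over ${\cal U}$.

Using $|\hat{\bf p}|\le k+V|{\bf v}|$ and $\varpi L_z\ge0$, we find on this support

$$
\begin{aligned}
Nh_\alpha+\varpi L_z&\le{\cal E}-NW(1-|{\bf v}|)\le E-g_\alpha-\delta,\\
Nh_{\rm R}+\varpi L_z&\ge-{\cal E}-NV(1+|{\bf v}|)\ge E+g_{\rm R}+\delta .
\end{aligned}
\tag{25}
$$

Eqs. (19) and (20) with $F=1$ therefore hold at each point for the matrix ${\cal H}_*$. This has three consequences.

First, $\|\Pi\rho({\cal H}_*)\|\le\varepsilon$ on the support of $\Theta$. By (i) and (ii), $\|\Pi Z\|\le\varepsilon+o(1)$.

Second, consider a point with $L_z=J$ near which $\Theta$ is not constant. There $2\delta\le|{\cal E}-E|\le3\delta$ and $Nk\ge3\delta$. Both $\nu_e$ energies, ${\cal E}$ and ${\cal E}-2Nk$, differ from $E$ by at least $2\delta$. An eigenvector of ${\cal H}_*$ with eigenvalue within $\delta$ of $E$ would satisfy $\delta x_e\le m_\beta\varepsilon_{\rm R}x_e\le\delta x_e/2$. By Eq. (20) it would vanish, so no such eigenvalue exists.

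The symbol of $[H,{\rm Op}(\Theta)]$ is supported where $\Theta$ is not constant. We apply (i) at the points with $L_z=J$, and (iii) for the operator $J_z-J$ at the remaining points. This shows that $[H,Z]=O(R^{-\infty})$ on states of angular momentum $J$. Since $J_z$ is conserved,

$$
e^{-{\rm i}Ht}Z\psi_0=Ze^{-{\rm i}Ht}\psi_0+O(R^{-\infty})\,t .
$$

Third, on the support of $\psi_0$ and at $L_z=J$, the lower branch obeys ${\cal E}-2Nk\le E-3\delta$. By (iii), $\psi_0$ is concentrated on $\Sigma$ and polarized along the upper branch. At each point of $\Sigma$ the construction leading to Eq. (21) applies, with $\delta/2$ in the denominator because of the choice of $\rho$. Hence $\|(1-Z)\psi_0\|\le\varepsilon+2m_\beta\varepsilon_{\rm R}/\delta+o(1)$.

Adding the three estimates gives the last statement.

**Result 3.** *In the star described above, if the gaps (24) satisfy the conditions (18), then for every $i>0$ there is a constant $C_i$ such that for all $t\ge0$*

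$$
\sqrt{1-P_e(t)}\le2\varepsilon+\frac{2m_\beta\varepsilon_{\rm R}}{\delta}+o(1)+C_i\,\frac{t}{R^{\,i}},
\tag{26}
$$

*where $o(1)$ tends to zero as $R\to\infty$, uniformly in $t$.*

Thus a corotating $\nu_e$ whose binding energy is safely above half of $\sup NV(1+|{\bf v}|)$ keeps its flavor for longer than any power of the crossing time. This holds for any smooth density profile and differential rotation obeying Eq. (18). For slow rotation the threshold is the crossing $k=V/2$ of Eq. (15).

We should note the limits of these results. The constants in Eqs. (9), (10) and (22) are explicit, whereas Eq. (26) is asymptotic. Eqs. (13), (14) and the Bessel damping factor are leading-order expansions of Eq. (7). As in Ref. [4], we treated Dirac neutrinos in the forward scattering approximation. The field equation is linear, so the same amplitudes propagate the field operator for any occupation of the levels. In equilibrium the levels with $E<0$ are filled [1,2], and we have not discussed how a nonequilibrium flavor population would be produced.

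## References

[1] A. Loeb, Phys. Rev. Lett. **64** (1990) 115.

[2] K. Kiers and N. Weiss, Phys. Rev. D **56** (1997) 5776, hep-ph/9704346.

[3] A. V. Grigoriev, A. M. Savochkin and A. I. Studenikin, Russ. Phys. J. **50** (2007) 845; A. I. Studenikin, J. Phys. A **41** (2008) 164047, arXiv:0804.1417.

[4] M. Dvornikov, *Flavor oscillations of low energy neutrinos in the rotating neutron star*, arXiv:1001.2690.

[5] M. Dvornikov, *Neutrino flavor oscillations in rotating matter*, arXiv:1001.2516.

[6] M. Dvornikov, JHEP **10** (2014) 053, arXiv:1408.2735.

[7] A. Breev and M. Dvornikov, *Relativistic quantum mechanics of massive neutrinos in a rotating frame*, arXiv:2603.22970.

[8] A. Breev and M. Dvornikov, *Coherent states of neutrinos in rotating matter*, arXiv:2610.19078.

[9] A. Grigoriev, A. Lobanov and A. Studenikin, Phys. Lett. B **535** (2002) 187.

[10] J. M. Combes and L. Thomas, Commun. Math. Phys. **34** (1973) 251.

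[11] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7** (1970) 1.

[12] G. Nenciu and V. Sordoni, J. Math. Phys. **45** (2004) 3676; G. Panati, H. Spohn and S. Teufel, *Space-adiabatic perturbation theory*, math-ph/0201055.

[13] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999); M. Zworski, *Semiclassical Analysis* (AMS, 2012); J. Bolte and R. Glaser, *A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators*, math-ph/0204018.
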